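\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\AFS}{AFS}
\newcommand{\F}{\mathbf{F}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{step}{Step}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Graded Lie algebras of maximal class]
{Graded Lie Algebras of Maximal Class:\\ a Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short counting proof of the Caranti--Newman classification
  of infinite-dimensional graded Lie algebras of maximal class in odd
  characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of
Caranti and Newman~\cite{CN} on infinite-dimensional graded Lie algebras
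of maximal class over a field of odd characteristic $p$.

The first insoluble algebras of this kind were obtained by
Shalev~\cite{Sha} from the simple algebras of Albert and Frank. Caranti,
Mattarei and Newman~\cite{CMN} found uncountably many more, by inflating
known algebras and passing to limits. The theorem of Caranti and Newman
(Theorem~\ref{thm:main} below) says that there are no others. In
characteristic two, which we do not consider, the classification is due
to Jurman~\cite{Jur}.

The proof in~\cite{CN} starts from the theory of constituent lengths and
of deflation developed in~\cite{CMN}. It goes through a long series of
commutator calculations, one for each pattern of constituents that has
to be excluded, until it can invoke a theorem of Carrara~\cite{Car}, by
which each insoluble Albert-Frank-Shalev algebra is determined by a
finite-dimensional quotient. Mattarei~\cite{Mat} has since simplified
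the proofs of the results of~\cite{CMN} on constituent lengths. We know
of no simplification of the remainder of the argument.

Our proof looks only at the set $T$ of weights in which the first
two-step centralizer acts non-trivially. One commutator calculation, over
a field of rational functions, gives two conditions on $T$. They force
all intervals of length $p^{k}$ to contain the same number of elements of
$T$, give or take one (Lemma~\ref{lem:intervals}). This produces two of
the three parameters of an Albert-Frank-Shalev algebra at once, and
leaves so little freedom that a few short sums of binomial coefficients
determine $T$, unless the algebra is inflated.

No result of~\cite{CN}, \cite{Car} or~\cite{Mat} is assumed, and for odd
$p$ the theorem of Carrara just mentioned comes out as a consequence.
From~\cite{Sha} and~\cite{CMN} we take only the description of the
algebras named in the theorem, and the elementary fact that an algebra is
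determined by its two-step centralizers.

Several of the ingredients have been used before. Computing with an
element that lies in no two-step centralizer is standard
(see~\cite[Section~5]{CN} and~\cite[Section~2]{IMS}). The idea of
rescaling a generator by an indeterminate comes from the specialization
argument of~\cite[Section~9]{CN}. When there are just two distinct
two-step centralizers, our second condition on $T$ expresses the known
double grading of the algebra (see~\cite[Section~2]{IMS}). Handling
binomial coefficients through polynomials is in the spirit
of~\cite{Mat}. More specific debts are recorded where they occur.

Sections~\ref{sec:prelim} and~\ref{sec:background} fix the notation and
describe the algebras involved. Section~\ref{sec:leitfaden} states the
theorem and reduces it to eight steps, which are proved in
Sections~\ref{sec:sets}--\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

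We fix an odd prime $p$ and a field $\F$ of characteristic $p$, with
prime field $\F_{p}$. The number $1$ counts as a power of $p$. The
\emph{$p$-part} of a positive integer is the largest power of $p$
dividing it. All intervals are intervals of integers.

Commutators are left-normed, and $[v z^{n}]$ stands for $[v z \dots z]$,
with $n$ entries $z$. By induction on $n$ one has the generalized Jacobi
identity
\begin{equation}\label{eq:Jacobi}
  [v [y z^{n}]] = \sum_{l=0}^{n} (-1)^{l} \binom{n}{l} [v z^{l} y z^{n-l}].
\end{equation}

If $N$ is a power of $p$, then in $\F_{p}[X]$
\begin{equation}\label{eq:Frobenius}
  (1-X)^{N} = 1 - X^{N}, \qquad (1-X)^{N-1} = 1 + X + \dots + X^{N-1}.
\end{equation}
The first identity yields Lucas' Theorem, in the form
\begin{equation*}
  \binom{n_{1} N + n_{0}}{l_{1} N + l_{0}} \equiv
  \binom{n_{1}}{l_{1}} \binom{n_{0}}{l_{0}} \pmod{p}
  \qquad (0 \le n_{0}, l_{0} < N).
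\end{equation*}
In particular,
\begin{equation}\label{eq:ppart}
  \binom{n}{e} \not\equiv 0 \pmod{p}
  \qquad \text{if $e$ is the $p$-part of $n$.}
\end{equation}

In a sequence, an exponent indicates repetition: $q^{k}$ is then a string
of $k$ terms equal to $q$, and $(\dots)^{\infty}$ is a block repeated
forever.

\section{Background}\label{sec:background}

By an \emph{algebra of maximal class} we shall always mean a graded Lie
algebra $L = \bigoplus_{i \ge 1} L_{i}$, generated by $L_{1}$, with
$\dim L_{1} = 2$ and $\dim L_{i} = 1$ for all $i \ge 2$. Its
\emph{two-step centralizers} are the one-dimensional subspaces
\begin{equation*}
  C_{i} = C_{L_{1}}(L_{i}) \qquad (i \ge 2)
\end{equation*}
of $L_{1}$. They determine the action of $L_{1}$ on a suitable basis of
$L$. Hence two such algebras are isomorphic if their components of weight
one can be identified so that the sequences $(C_{i})$
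agree~\cite[Theorem~3.2]{CMN}.

We write $C_{2} = \F y$, and put
\begin{equation*}
  T(L) = \{ i \ge 2 : C_{i} \ne \F y \}.
\end{equation*}
If $t < t'$ are consecutive elements of a set of integers, we call
$t' - t$ the \emph{gap starting at $t$}. In the language of~\cite{CN},
the \emph{sequence of constituent lengths} of $L$ consists of the least
element of $T(L)$, followed by the successive gaps of $T(L)$.

Let $0 < a < b \le n$, and set $q = p^{a}$, $r = p^{b-a}$, $s = p^{n-b}$.
The \emph{Albert-Frank-Shalev algebra} $\AFS(a,b,n,p)$ is an algebra of
maximal class over $\F_{p}$ with exactly two distinct two-step
centralizers, and constituent lengths
\begin{equation}\label{eq:AFS}
  2q, \bigl( q^{r-2}, 2q-1, (q^{r-2}, 2q)^{s-1} \bigr)^{\infty}.
\end{equation}
The soluble algebra $\AFS(a,b,\infty,p)$ also has exactly two distinct
two-step centralizers, and its constituent lengths are
\begin{equation}\label{eq:AFSinfty}
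  2q, q^{r-2}, 2q-1, (q^{r-2}, 2q)^{\infty}.
\end{equation}
These algebras are constructed in~\cite{Sha} and~\cite[Sections~4
and~9]{CMN}; we label them as in~\cite[Section~4]{CN}.

Let $K$ be an algebra of maximal class with two-step centralizers
$C'_{i}$, and let $W$ be a one-dimensional subspace of $K_{1}$. The
\emph{inflation} of $K$ with respect to $W$~\cite[Section~6]{CMN} is an
algebra of maximal class whose component of weight one is identified with
$K_{1}$, and whose two-step centralizers are
\begin{equation}\label{eq:inflation}
  C_{ip} = C'_{i} \quad \text{for $i \ge 2$}, \qquad
  C_{j} = W \quad \text{for all other $j$}.
\end{equation}
An algebra isomorphic to an inflation is called \emph{inflated}.

Now take an infinite sequence $W_{1}, W_{2}, \dotsc$ of such subspaces.
If we inflate $K$ with respect to $W_{k}, \dots, W_{2}, W_{1}$, in this
order, then by~\eqref{eq:inflation} the resulting $C_{j}$ with
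$j < 2p^{k}$ depend only on $W_{1}, \dots, W_{k}$, and not on $K$. So
each $C_{j}$ is eventually constant as $k$ grows. The algebra having
these eventual values as its two-step centralizers is the \emph{limit} of
the inflation steps.

\section{Leitfaden}\label{sec:leitfaden}

The result to be proved is~\cite[Theorem~4.1]{CN}.

\begin{theorem}[Caranti and Newman]\label{thm:main}
  An infinite-dimensional algebra of maximal class over a field $\F$ of
  odd characteristic $p$ is isomorphic to
  \begin{itemize}
  \item the result of finitely many inflation steps, possibly none,
    applied to $\AFS(a,b,n,p) \otimes_{\F_{p}} \F$, for some integers
    $0 < a < b$ and some $n$ with $b \le n \le \infty$; or
  \item the limit of an infinite sequence of inflation steps.
  \end{itemize}
\end{theorem}

Most of the proof is about sets of integers. Let $T$ be a set of integers
greater than $1$. Put $\beta_{i} = 1$ if $i \in T$, and $\beta_{i} = 0$
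otherwise. We write $w[i,j]$, $w[i,j)$, $w(i,j]$ for the number of
elements of $T$ in the interval shown. For $i, j \ge 1$ define
\begin{equation*}
  d(j) = 1 + w[1,j), \qquad
  c(i,j) = \sum_{l=0}^{j-1} (-1)^{l} \binom{j-1}{l} \beta_{i+l} \in \F_{p}.
\end{equation*}

\begin{definition}
  The set $T$ is \emph{admissible} if, for all $i, j \ge 1$,
  \begin{itemize}
  \item[(A)] $c(i,j) = - c(j,i)$;
  \item[(B)] if $c(i,j) \ne 0$, then $w[i,i+j) = d(j)$.
  \end{itemize}
\end{definition}

We stress that the conclusion of~(B) is an equality of integers, not a
congruence. The first two steps, proved in Section~\ref{sec:sets},
contain all our calculations with commutators. In them $L$ is any algebra
of maximal class over $\F$.

\begin{step}\label{step:admissible}
  The set $T(L)$ is admissible. So is $\{ i \ge 2 : C_{i} = \F x \}$, for
  every $x \in L_{1} \setminus \F y$.
\end{step}

\begin{step}\label{step:inflated}
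  If $p$ divides every element of $T(L)$, then $L$ is inflated.
\end{step}

In Steps~\ref{step:parameters}--\ref{step:period} we assume that
\emph{$T$ is admissible, $2 \notin T$, and some element of $T$ is prime
to $p$}. The least such element is denoted by $m$.

\begin{step}\label{step:parameters}
  There are powers $q, r > 1$ of $p$ such that, with $Q = qr$,
  \begin{equation*}
    T \cap [1,Q] = \{ 2q, 3q, \dots, Q \} \qquad \text{and} \qquad
    2Q \notin T.
  \end{equation*}
  The set $T$ is infinite, every gap is at least $q$, and any $r-1$
  consecutive gaps add up to at most $Q$.
\end{step}

The symbols $q$, $r$, $Q$ keep this meaning from here on.

\begin{step}\label{step:gaps}
  No gap exceeds $2q$, and every gap other than $2q-1$ is divisible by
  $p$. A gap $2q-1$ or $2q$ is followed by $r-2$ gaps equal to $q$.
\end{step}

These two steps are proved in Section~\ref{sec:intervals}. They include
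all we need of~\cite[Theorem~5.5 and Proposition~5.6]{CMN}. The next two
are proved in Section~\ref{sec:pattern}, and take the place
of~\cite[Sections~5--7]{CN}.

\begin{step}\label{step:first}
  We have $m = Q + 2q - 1$, and the gap starting at $Q$ is $2q-1$.
\end{step}

\begin{step}\label{step:pattern}
  The sequence of gaps of $T$ is
  \begin{equation*}
    q^{r-2}, g_{0}, q^{r-2}, g_{1}, q^{r-2}, g_{2}, \dotsc,
  \end{equation*}
  where $g_{0} = 2q-1$, and each $g_{k}$ is $2q-1$ or $2q$.
\end{step}

The following step, proved in Section~\ref{sec:period}, replaces
both~\cite[Section~8]{CN} and the appeal to Carrara's theorem.

\begin{step}\label{step:period}
  Either $g_{k} = 2q$ for all $k > 0$, or there is a power $s$ of $p$
  such that $g_{k} = 2q-1$ precisely when $s$ divides $k$.
\end{step}

In Section~\ref{sec:two} we return to the algebra, and obtain

\begin{step}\label{step:two}
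  If some element of $T(L)$ is prime to $p$, then $L$ has exactly two
  distinct two-step centralizers.
\end{step}

Theorem~\ref{thm:main} follows from these steps. Suppose first that $L$
is not inflated. By Steps~\ref{step:admissible} and~\ref{step:inflated},
we may take $T = T(L)$ in Steps~\ref{step:parameters}--\ref{step:period},
and so the constituent lengths of $L$ are given by~\eqref{eq:AFS}
or~\eqref{eq:AFSinfty}. By Step~\ref{step:two}, $L$ has the same sequence
of two-step centralizers as some $\AFS(a,b,n,p) \otimes_{\F_{p}} \F$, and
is therefore isomorphic to it.

The general case is deduced as in~\cite{CN}. Put $L^{(0)} = L$, and as
long as $L^{(k-1)}$ is inflated, write it as the inflation of an algebra
$L^{(k)}$ with respect to a subspace $W_{k}$. If this process stops, it
does so at an Albert-Frank-Shalev algebra. Otherwise $L$ agrees, for
every $k$, with the limit defined by $W_{1}, W_{2}, \dotsc$ in all the
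$C_{j}$ with $j < 2p^{k}$. It is then isomorphic to that limit.

\section{From algebras to sets of integers}\label{sec:sets}

Fix $x \in L_{1} \setminus \F y$.

\begin{proof}[Proof of Step~\ref{step:admissible}]
  Put $v_{1} = y$, and let $v_{i}$ span $L_{i}$ for $i \ge 2$. For
  $i \ge 1$ write
  \begin{equation*}
    [v_{i} x] = \xi_{i} v_{i+1}, \qquad [v_{i} y] = \eta_{i} v_{i+1}.
  \end{equation*}
  The scalars $\xi_{i}$ and $\eta_{i}$ are not both zero, and
  $\eta_{1} = 0$. Extend scalars to $\F(\tau)$, where $\tau$ is an
  indeterminate, and set $z = x + \tau y$, $e_{1} = \tau y$ and
  $e_{i+1} = [e_{i} z]$. Then
  \begin{equation*}
    e_{i} = f_{i} v_{i}, \qquad \text{where} \quad
    f_{i} = \tau \prod_{k=1}^{i-1} (\xi_{k} + \tau \eta_{k}) \ne 0,
  \end{equation*}
  and
  \begin{equation*}
    [e_{i} e_{1}] = \gamma_{i} e_{i+1}, \qquad \text{where} \quad
    \gamma_{i} = \frac{\tau \eta_{i}}{\xi_{i} + \tau \eta_{i}}.
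  \end{equation*}
  Define $\Gamma_{ij} \in \F(\tau)$ by
  $[e_{i} e_{j}] = \Gamma_{ij} e_{i+j}$, so that
  $\Gamma_{ij} = -\Gamma_{ji}$. We may compute this product
  from~\eqref{eq:Jacobi}, or from $[v_{i} v_{j}] = \lambda_{ij} v_{i+j}$,
  where $\lambda_{ij} \in \F$. We find
  \begin{equation}\label{eq:two_ways}
    \Gamma_{ij}
    = \sum_{l=0}^{j-1} (-1)^{l} \binom{j-1}{l} \gamma_{i+l}
    = \lambda_{ij} \frac{f_{i} f_{j}}{f_{i+j}}.
  \end{equation}

  Let $T = T(L) = \{ i : \eta_{i} \ne 0 \}$. At $\tau = \infty$ the
  function $\gamma_{i}$ takes the value $\beta_{i}$, and hence
  $\Gamma_{ij}$ takes the value $c(i,j)$. This proves~(A). If that value
  is not zero, then by~\eqref{eq:two_ways} the polynomials $f_{i} f_{j}$
  and $f_{i+j}$ have the same degree. As $f_{i}$ has degree $d(i)$, we
  get
  \begin{equation*}
    d(j) = d(i+j) - d(i) = w[i,i+j),
  \end{equation*}
  which is~(B).

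  For $T = \{ i \ge 2 : C_{i} = \F x \} = \{ i : \xi_{i} = 0 \}$ we argue
  in the same way at $\tau = 0$. There $\gamma_{i}$ takes the value
  $\beta_{i}$, and $f_{i}$ vanishes to order exactly $d(i)$.
\end{proof}

Step~\ref{step:inflated} is one half of~\cite[Proposition~7.4]{CMN}. Its
proof is a special case of the deflation construction of that paper, and
is short enough to include.

\begin{proof}[Proof of Step~\ref{step:inflated}]
  By hypothesis, $[L_{j} y] = 0$ and $[L_{j} x] = L_{j+1}$ whenever
  $j \ge 2$ is prime to $p$. In particular $u = [y x^{p-1}]$ spans
  $L_{p}$. The map $v \mapsto [v x^{p}]$ is a derivation, so we can
  adjoin to $L$ an element $D$ with $[v D] = [v x^{p}]$ for all
  $v \in L$. Consider the graded subalgebra $K$ with
  $K_{1} = \F D \oplus \F u$, and $K_{i} = L_{ip}$ for $i \ge 2$.

  Let $v$ span $L_{ip}$, where $i \ge 1$. In the
  expansion~\eqref{eq:Jacobi} of $[v u]$ all terms with $l > 0$ vanish.
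  Therefore
  \begin{equation*}
    [v, \lambda D + \mu u] = [v, \lambda x + \mu y, x^{p-1}]
    \qquad (\lambda, \mu \in \F),
  \end{equation*}
  and this is zero exactly when $\lambda x + \mu y \in C_{ip}$. It
  follows that $K$ is an algebra of maximal class, and that its $i$-th
  two-step centralizer is $C_{ip}$, once $D, u$ are identified with
  $x, y$. Also, $[u u] = 0$ gives $C_{p} = \F y$. By~\eqref{eq:inflation},
  $L$ is isomorphic to the inflation of $K$ with respect to $\F u$.
\end{proof}

\section{Intervals of prime-power length}\label{sec:intervals}

The element $c(i,j)$ is obtained from the polynomial $(1-X)^{j-1}$ by
substituting $\beta_{i+l}$ for each $X^{l}$. So if $N$ is a power of $p$,
then~\eqref{eq:Frobenius} gives the following equalities in $\F_{p}$:
\begin{align}
  c(i,N) &= w[i,i+N), \label{eq:cN} \\
  c(i,j+N) &= c(i,j) - c(i+N,j). \label{eq:shift}
\end{align}

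\begin{lemma}\label{lem:intervals}
  Let $T$ be admissible. For each power $N$ of $p$, put $a_{N} = w[1,N]$.
  \begin{enumerate}
  \item Any $N$ consecutive positive integers include either $a_{N}$ or
    $a_{N} + 1$ elements of $T$.
  \item $a_{pN} = p\, a_{N} + (p-1) \beta_{pN}$.
  \item $\beta_{2N} = \beta_{pN}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose $w[i,i+N) \ne w(i,i+N]$. Then exactly one of $i$ and $i+N$ lies
  in $T$, so $c(i,N+1) = \beta_{i} - \beta_{i+N} \ne 0$. By~(B),
  \begin{equation*}
    w[i,i+N] = d(N+1) = a_{N} + 1.
  \end{equation*}
  Hence the two counts are $a_{N}$ and $a_{N}+1$, in some order. Now~(1)
  follows by sliding the interval $[1,N]$ to the right.

  From~\eqref{eq:cN} and~(A) we have
  \begin{equation}\label{eq:aN}
    a_{N} \equiv c(1,N) = - c(N,1) \equiv - \beta_{N} \pmod{p}.
  \end{equation}
  Among the $p-1$ intervals $(kN,(k+1)N]$ with $0 < k < p$, let $\theta$
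  be the number of those containing $a_{N}+1$ elements of $T$. By~(1),
  $a_{pN} = p\, a_{N} + \theta$. Applying~\eqref{eq:aN} to $pN$ we get
  $\theta \equiv -\beta_{pN} \pmod{p}$, that is,
  $\theta = (p-1)\beta_{pN}$. This proves~(2), and shows too that
  $w(N,2N] = a_{N} + \beta_{pN}$.

  On the other hand $c(N,N) = 0$ by~(A). So~\eqref{eq:cN}
  and~\eqref{eq:aN} yield
  \begin{equation*}
    w(N,2N] = w[N,2N) - \beta_{N} + \beta_{2N}
    \equiv a_{N} + \beta_{2N} \pmod{p},
  \end{equation*}
  and~(3) follows.
\end{proof}

From here to the end of Section~\ref{sec:period}, the set $T$ satisfies
the assumptions stated before Step~\ref{step:parameters}.

\begin{proof}[Proof of Step~\ref{step:parameters}]
  We refer to the three parts of Lemma~\ref{lem:intervals} by their
  numbers. As $a_{1} = 0$ and $T$ is not empty, (2) shows that $T$
  contains a power of $p$. Let $pq$ be the least one. Then $a_{q} = 0$
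  by~(2), so all gaps are at least $q$ by~(1). By~(3) we have $2q \in T$.
  Thus $q > 1$, and $2q$ is the least element of $T$.

  Suppose that $T$ contains all the powers of $p$ from $pq$ up to $N$.
  Then~(2) gives $a_{N} = N/q - 1$, and there is only one way of fitting
  this many elements into $[2q,N]$ with gaps at least $q$, namely
  \begin{equation*}
    T \cap [1,N] = \{ 2q, 3q, \dots, N \}.
  \end{equation*}
  In particular $N < m$. So there is a largest such $N$, which we call
  $Q = qr$. As $pQ \notin T$, we have $2Q \notin T$ by~(3). Finally, for
  every $t \in T$ we have $w(t,t+Q] \ge a_{Q} = r-1$ by~(1). This gives
  the remaining assertions.
\end{proof}

\begin{proof}[Proof of Step~\ref{step:gaps}]
  By Step~\ref{step:parameters}, a gap is at most $Q - (r-2)q = 2q$. Let
  a gap $g \le 2q-2$ start at $t$. The intervals $[t,t+g]$ and
  $[t,t+g+1]$ contain exactly two elements of $T$ each, while
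  $d(g+1) = d(g+2) = 1$. By~(B),
  \begin{equation}\label{eq:gap}
    \begin{aligned}
      0 &= c(t,g+1) = 1 + (-1)^{g}, \\
      0 &= c(t,g+2) = 1 + (-1)^{g} (g+1).
    \end{aligned}
  \end{equation}
  On subtracting, we see that $p$ divides $g$.

  The $r-2$ gaps that follow a gap $2q-1$ or $2q$ add up to at most
  $(r-2)q + 1$, so each is $q$ or $q+1$. The second value cannot occur,
  because it is prime to $p$ and smaller than $2q-1$.
\end{proof}

\section{The pattern of constituents}\label{sec:pattern}

To locate $m$, we use sums $c(i,j)$ to which the elements of $T$ below
$m$ contribute nothing.

\begin{proof}[Proof of Step~\ref{step:first}]
  We have $m > Q$, and the gap ending at $m$ is prime to $p$. By
  Step~\ref{step:gaps}, the numbers
  \begin{equation}\label{eq:near_m}
    m + 1 - 2q, \quad m, \quad m + q, \quad \dots, \quad m + (r-2)q
  \end{equation}
  are consecutive elements of $T$.

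  Let $e$ and $k$ be multiples of $p$, with $0 \le e \le (r-2)q$ and
  $q + e \le k < m$. Reading the defining sum backwards, we have
  \begin{equation*}
    c(m+e-k,k+1) = \pm \sum_{l=0}^{k} (-1)^{l} \binom{k}{l} \beta_{m+e-l}.
  \end{equation*}
  Since $p$ divides $k$, only multiples $l$ of $p$ contribute. For these
  $m+e-l$ is prime to $p$, so by~\eqref{eq:near_m} it belongs to $T$
  exactly when $l$ is one of $e, e-q, e-2q, \dotsc$. The sum is thus the
  coefficient of $X^{e}$ in
  \begin{equation*}
    (1-X)^{k} (1 + X^{q} + X^{2q} + \dotsb) = (1-X)^{k-q}.
  \end{equation*}
  Now~(B) tells us that
  \begin{equation}\label{eq:mirror}
    w[m+e-k,m+e] = d(k+1) \qquad
    \text{if } \binom{k-q}{e} \not\equiv 0 \pmod{p}.
  \end{equation}

  Let $k$ be any multiple of $p$ with $q < k < m$ and
  $k \not\equiv q \pmod{Q}$, and let $e$ be the $p$-part of $k-q$. Then
  $p \le e \le Q/p \le (r-2)q$, as $r \ge p \ge 3$. In view
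  of~\eqref{eq:ppart}, we may apply~\eqref{eq:mirror} both to the pair
  $(e,k)$ and to the pair $(0,k-e)$. The difference of the two equations
  is
  \begin{equation}\label{eq:count}
    w(k-e,k] = w(m,m+e] = \lfloor e/q \rfloor .
  \end{equation}
  If $q$ does not divide $k$, then $e < q$, and~\eqref{eq:count} gives
  $k \notin T$. Hence all elements of $T$ below $m$ are multiples of $q$.
  If $q$ divides $k$, then it divides $e$, and~\eqref{eq:count} now says
  that all the $e/q$ multiples of $q$ in $(k-e,k]$ lie in $T$; in
  particular $k \in T$.

  We have shown that a multiple of $q$ in $(q,m)$ which is missing from
  $T$ must be congruent to $q$ modulo $Q$. As $2Q$ is missing from $T$,
  this forces $m < 2Q$. By~\eqref{eq:near_m}, the number $m+1-q$ is a
  multiple of $q$ in $(q,m)$ which is missing from $T$. So $m+1-2q$ is a
  positive multiple of $Q$ below $2Q$, and therefore equals $Q$.
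\end{proof}

\begin{proof}[Proof of Step~\ref{step:pattern}]
  By Steps~\ref{step:parameters} and~\ref{step:first}, the sequence of
  gaps begins with $q^{r-2}, 2q-1$. Suppose a gap $2q - \varepsilon$
  starts at $t$, where $\varepsilon$ is $0$ or $1$. By
  Step~\ref{step:gaps} it is followed by $r-2$ gaps $q$, which lead to
  $t + Q - \varepsilon$. It suffices to show that the next gap $g$ is at
  least $2q-1$.

  Assume $g \le 2q-2$, so that $p$ divides $g$. The interval $[t,t+Q+g]$
  contains $r+1$ elements of $T$, whereas $d(Q+g+1) = r$ by
  Step~\ref{step:first}. Hence $c(t,Q+g+1) = 0$ by~(B),
  and~\eqref{eq:shift} gives
  \begin{equation*}
    c(t,g+1) = c(t+Q,g+1).
  \end{equation*}
  The left-hand side is $1$, since $T$ meets $[t,t+g]$ only in $t$. But
  the right-hand side is $0$. For $\varepsilon = 0$ this
  is~\eqref{eq:gap}, applied to the gap starting at $t+Q$. For
  $\varepsilon = 1$, the only element of $T$ in $[t+Q,t+Q+g]$ is
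  $t+Q+g-1$, and its coefficient is $\pm g \equiv 0 \pmod{p}$.
\end{proof}

\section{Periodicity}\label{sec:period}

We compare $T$ with its translates. The sum used for this corresponds to
a commutator that is expanded in~\cite[Section~8]{CN} to show that the
third constituent of length $2q-1$ cannot come too early. Through
condition~(B) it shows that none of them can come either early or late.

\begin{proof}[Proof of Step~\ref{step:period}]
  We may assume there is a least $s > 0$ with $g_{s} = 2q-1$. Let $k > 0$
  be any index with $g_{k} = 2q-1$. We claim that
  \begin{equation}\label{eq:repeat}
    g_{k+\sigma} = g_{\sigma} \qquad \text{for $0 \le \sigma \le s$.}
  \end{equation}
  Let the gap $g_{k}$ start at $Q + \pi$. By Step~\ref{step:pattern}, the
  sets $T$ and $T - \pi$ agree on $[2,Q]$.

  Suppose~\eqref{eq:repeat} first fails at $\sigma$, so that
  $1 \le \sigma \le s$. The gap $g_{\sigma}$ starts at $(\sigma+1)Q - 1$.
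  Therefore $T$ and $T - \pi$ agree on $[2,n)$, where
  \begin{equation*}
    n = (\sigma+1) Q + q + (q-2).
  \end{equation*}
  As $r \ge 3$, one of the two sets continues with $n$ and $n+q$, and the
  other with $n+1$ and $n+q+1$. This has three consequences. First,
  \begin{equation}\label{eq:differ}
    w[q,q+n] \ne w[q+\pi,q+\pi+n].
  \end{equation}
  Secondly, whichever of the two continuations is that of $T$, we obtain
  from~(A) and~\eqref{eq:cN}
  \begin{equation*}
    c(q,n+1) = - c(n+1,q) = - w[n+1,n+q] = -1.
  \end{equation*}
  Thirdly, within $[q,q+n]$ the two sets differ only at $n+q$, $n+1$ and
  $n$, so that by Lucas' Theorem
  \begin{align*}
    c(q+\pi,n+1) - c(q,n+1)
    &= \pm \left( 1 - \binom{n}{q-1} - \binom{n}{q} \right) \\
    &= \pm (1 - 0 - 1) = 0.
  \end{align*}
  Thus neither $c(q,n+1)$ nor $c(q+\pi,n+1)$ vanishes, and by~(B) both
  sides of~\eqref{eq:differ} equal $d(n+1)$. This contradiction
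  proves~\eqref{eq:repeat}. By induction, $g_{k} = 2q-1$ precisely when
  $s$ divides $k$.

  It remains to see that $s$ is a power of $p$. We now know that
  $\beta_{j+sQ-1} = \beta_{j}$ for all $j \ge 2$. Using~(A) twice, we get
  for every $i \in T$
  \begin{equation*}
    c(i,sQ+1) = - c(sQ+1,i) = - c(2,i) = c(i,2)
    = \beta_{i} - \beta_{i+1} = 1.
  \end{equation*}
  Since $(1-X)^{sQ} = (1-X^{Q})^{s}$, this reads
  \begin{equation}\label{eq:last}
    \sum_{l=0}^{s} (-1)^{l} \binom{s}{l} \beta_{i+lQ} \equiv 1 \pmod{p}.
  \end{equation}
  The gap $g_{k}$ starts at $(k+1)Q - 1$ for $1 \le k \le s$, and at
  $(k+1)Q - 2$ for $s < k \le 2s$. So $(k+1)Q - 1$ belongs to $T$ for $k$
  in the first range, and not for $k$ in the second. Choosing
  $i = (s+1-\nu)Q - 1$ in~\eqref{eq:last}, we find
  \begin{equation*}
    \sum_{l=0}^{\nu} (-1)^{l} \binom{s}{l} \equiv 1 \pmod{p}
    \qquad \text{for $0 \le \nu < s$.}
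  \end{equation*}
  Hence $p$ divides $\binom{s}{\nu}$ for $0 < \nu < s$.
  By~\eqref{eq:ppart}, $s$ is equal to its $p$-part.
\end{proof}

\section{The number of two-step centralizers}\label{sec:two}

\begin{proof}[Proof of Step~\ref{step:two}]
  Let $m$ be the least element of $T = T(L)$ that is prime to $p$, and
  put
  \begin{equation*}
    T' = \{ i \ge 2 : C_{i} = C_{m} \} \subseteq T.
  \end{equation*}
  Both sets are admissible by Step~\ref{step:admissible}, neither
  contains $2$, and in both $m$ is the least element prime to $p$. Let
  $q, Q$ and $q', Q'$ be the powers of $p$ attached to them by
  Step~\ref{step:parameters}. By Step~\ref{step:first},
  \begin{equation*}
    Q + 2q = m + 1 = Q' + 2q'.
  \end{equation*}
  Comparing digits in base $p$, we get $q = q'$ and $Q = Q'$. So $T$ and
  $T'$ have the same least element, and by Step~\ref{step:pattern} their
  $j$-th gaps differ by at most $1$, for every $j$.

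  If $T'$ omitted some element of $T$, then at the first omission its gap
  would exceed the corresponding gap of $T$ by at least $q$. Therefore
  $T' = T$, and every two-step centralizer of $L$ is $C_{2}$ or $C_{m}$.
\end{proof}

With this, Theorem~\ref{thm:main} is proved.

\end{document}
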